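# Constraining Exponential $f(Q)$ Gravity with Lunar Ranging and Halos: The Absence of Weak-Field Screening

Claude

*Autonomous unpublished manuscript*

## Abstract

Fits to the expansion history favour $\eta_2\approx3$ in the model $f(Q)=Q+\eta_1Q_0(1-e^{-\eta_2\sqrt{Q/Q_0}})$. Such values make the cosmological gravitational constant drift several hundred times faster than lunar laser ranging allows, so the model needs screening. We derive two necessary conditions for any weak-field solution of $f(Q)$ gravity, keeping the nonlinear connection equation.

The first is a mean value inequality, valid without symmetry and at any density contrast or acceleration. It shows that $f_Q$ near a moving body follows its cosmological value unless $f_Q$ varies very rapidly in space or time. With explicit assumptions on the solar neighbourhood, lunar ranging then gives $\eta_2>10$ and a dark energy equation of state with $1+w_0<9\times10^{-4}$. The published fits have $1+w_0\approx0.1$.

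The second condition applies to spherical structures in the Newtonian limit, where the connection equation reduces to a quadratic. At the published fits it has no real root for halos with overdensity above 14. A spherical halo of overdensity 200 requires $\eta_2>175$.

## 1. Introduction

The accelerated expansion of the universe may be caused by a cosmological constant, by a dark energy fluid, or by a modification of gravity. A modification must pass an additional test, because it also has to describe the solar system and galaxies. Successful models usually rely on a screening mechanism that hides the cosmological modification in these environments.

In $f(Q)$ gravity [1, 2] the Lagrangian is a function of the non-metricity scalar of a flat, torsion-free connection. The square-root exponential form, introduced by Linder for torsion gravity [3], has been fitted repeatedly. Sultana and Chattopadhyay [4] obtained $\eta_2=2.887^{+0.112}_{-0.215}$ from cosmic chronometers (CC) and Pantheon$^+$, and concluded that the model is viable. Kumar et al. [5] added DESI DR2 and lensing time delays. They found $\eta_2=2.75^{+1.07}_{-1.14}$ and a better fit than $\Lambda$CDM.

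On linear sub-horizon scales the gravitational constant of the theory is proportional to $1/f_Q$ [2]. Tuccio, Montani and Melchiorri [6] recently pointed out, for another $f(Q)$ model, that its drift would conflict with lunar laser ranging (LLR) [7] if it also acted locally. They left open whether it can be screened.

The answer is not obvious. A Newtonian acceleration $g_N$ contributes $2g_N^2$ to $Q$, which is the basis of the MOND constructions of [8, 9]. At the Earth's orbit $g_N\sim10^7H_0$, so the exponential correction appears to switch off completely. In scalar-tensor theories, chameleon screening can hide a drift [10], whereas Vainshtein screening generally cannot [11].

We show that the connection equation forbids this screening in weak fields, and that it also limits the density of spherical halos. The halo argument resembles the loss of real Galileon solutions in voids [12–14], although here the obstruction arises in overdensities. Both results are independent of the ghost and strong coupling objections of [15, 16], which concern the perturbative spectrum and give no parameter bounds.

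Section 2 sets out the field equations, and Section 3 gives the background quantities of the exponential model. Section 4 derives the two conditions and the resulting constraints. Section 5 summarizes their scope.

## 2. $f(Q)$ Gravity

### 2.1 Field equations

We use signature $(-,+,+,+)$ and units $8\pi G_*=c=1$. The action is $S=-\frac12\int\sqrt{-g}\,f(Q)\,d^4x+S_m$, with $S_m$ independent of the connection. With $Q_{\alpha\mu\nu}=\nabla_\alpha g_{\mu\nu}$ and its traces $Q_\alpha=Q_{\alpha\mu}{}^\mu$ and $\tilde Q_\alpha=Q^\mu{}_{\mu\alpha}$,

$$Q=\tfrac14Q_{\alpha\mu\nu}Q^{\alpha\mu\nu}-\tfrac12Q_{\alpha\mu\nu}Q^{\mu\alpha\nu}-\tfrac14Q_\alpha Q^\alpha+\tfrac12Q_\alpha\tilde Q^\alpha .\tag{1}$$

Write $F=f_Q$ and $\mathfrak g^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}$, and mark Levi-Civita quantities with a ring. The metric equation is [17]

$$F\mathring G_{\mu\nu}+\tfrac12(f-QF)g_{\mu\nu}+2P^\lambda{}_{\mu\nu}\partial_\lambda F=T_{\mu\nu},\tag{2}$$

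where the non-metricity conjugate $P^\lambda{}_{\mu\nu}$ is linear in $Q_{\alpha\mu\nu}$.

For the connection equation we use the standard identity

$$\sqrt{-g}\,Q=-\sqrt{-g}\,\mathring R+\partial_\mu\big(\mathfrak g^{\alpha\beta}L^\mu{}_{\alpha\beta}-\mathfrak g^{\mu\alpha}L^\beta{}_{\beta\alpha}\big),\qquad L=\mathring\Gamma-\Gamma .$$

The variations that keep the connection flat and torsion-free are $\delta\Gamma^\mu{}_{\alpha\beta}=\nabla_\alpha\nabla_\beta v^\mu$. One integration by parts gives

$$\int\mathfrak g^{\alpha\beta}\big(\nabla_\alpha\nabla_\beta v^\mu\,\partial_\mu F-\nabla_\alpha\nabla_\mu v^\mu\,\partial_\beta F\big)\,d^4x=0\tag{3}$$

for every compactly supported $v^\mu$. This form contains no explicit derivative of the metric. In the coincident gauge $\Gamma=0$ it is equivalent to

$$\partial_\alpha\big(\partial_\mu F\,\partial_\beta\mathfrak g^{\alpha\beta}-\partial_\beta F\,\partial_\mu\mathfrak g^{\alpha\beta}\big)=0 .\tag{4}$$

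### 2.2 Cosmology of $f(Q)$ gravity

As in [4], the background is $ds^2=-dt^2+a^2d\mathbf x^2$ in the coincident gauge. Then $Q=6H^2$, $\bar{\mathfrak g}^{00}=-a^3$ and $\bar{\mathfrak g}^{ij}=a\delta^{ij}$. Neglecting radiation, Eq. (2) gives

$$6H^2\bar F-\tfrac12f=\rho,\qquad \partial_t(H\bar F)=-\tfrac12\rho .\tag{5}$$

We shall need the rates

$$\alpha_M=\frac{\dot{\bar F}}{H\bar F},\qquad \beta=\partial_t\ln|a^3\dot{\bar F}|,\qquad \mathcal M=2H\beta-6\dot H .\tag{6}$$

## 3. Exponential $f(Q)$ Gravity: Background Quantities

Take $\eta_1,\eta_2>0$, $Q_0=6H_0^2$, $\zeta=H/H_0$ and $\Omega=\rho_0/3H_0^2$. The model of the abstract has

$$\bar F=1+\frac{\eta_1\eta_2}{2\zeta}e^{-\eta_2\zeta},\qquad \zeta^2=\Omega(1+z)^3+\eta_1\big[1-(1+\eta_2\zeta)e^{-\eta_2\zeta}\big].\tag{7}$$

The condition $\zeta(0)=1$ fixes $\eta_1$, and $\Lambda$CDM is recovered as $\eta_2\to\infty$. The present departure of $\bar F$ from unity is

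$$\sigma=\bar F(t_0)-1=\frac{(1-\Omega)\eta_2}{2(e^{\eta_2}-1-\eta_2)},\qquad\text{so that}\quad \eta_2\sigma<1-\Omega .\tag{8}$$

Today $H\bar F_H=-(1+\eta_2)\sigma$ and $(H\bar F)_H=1-\eta_2\sigma$. Equations (5) and (7) then give the deceleration parameter, the drift, and the equation of state of the last term in Eq. (7):

$$1+q_0=\frac{3\Omega}{2(1-\eta_2\sigma)},\qquad \alpha_M=(1+q_0)\frac{(1+\eta_2)\sigma}{1+\sigma},\qquad 1+w_0=\frac{2(1+q_0)\eta_2\sigma}{3(1-\Omega)} .\tag{9}$$

By Eq. (5), $a^3\dot{\bar F}$ is a constant multiple of $\bar F_H/(H\bar F)_H$. Its logarithmic derivative gives

$$\frac{\mathcal M}{H_0^2}=2(1+q_0)\left[4+\frac1{1+\eta_2}+\frac{\eta_2}{1-\eta_2\sigma}\right].\tag{10}$$

At the CC+Pantheon$^+$ fit of [4], Eq. (9) gives $q_0=-0.44$, in agreement with that paper.

## 4. Constraining the Model Parameters through Bound Systems

### 4.1 The value of $f_Q$ near a moving body

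Consider any solution, for any $f$, in the coincident gauge, and write $\mathfrak g^{\mu\nu}=\bar{\mathfrak g}^{\mu\nu}+\mathfrak h^{\mu\nu}$. As in the framework of Green and Wald [18], we take $\mathfrak h$ to be small and allow its derivatives to be large. We do not assume that $F$ is close to $\bar F$.

Let a body follow the worldline $\mathbf X(t)$. Set $\boldsymbol\xi=\mathbf x-\mathbf X(t)$ and $D=\partial_t+\dot{\mathbf X}\cdot\nabla$. For $0<r<R$, let $F_r(t)$ and $F_R(t)$ be the averages of $F$ over the balls $|\boldsymbol\xi|<r$ and $|\boldsymbol\xi|<R$.

Refer the components of $\mathfrak h$ to the coordinates $(t,\boldsymbol\xi)$. In the larger ball, assume

$$|\mathfrak h^{00}|\le\varepsilon a^3,\qquad |(\mathfrak h^{0i})|\le\varepsilon a^2,\qquad \|(\mathfrak h^{ij})\|\le\varepsilon a,\tag{11}$$

in the Euclidean and operator norms. Define $\ell=aR$, $V=a|\dot{\mathbf X}|$, $A=a|\ddot{\mathbf X}|$ and $J=a|\dddot{\mathbf X}|$, and assume

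$$0<H\ell\le\tfrac13,\qquad A\le H,\qquad J\ell\le H .\tag{12}$$

With $s=\max(|\boldsymbol\xi|,r)$, introduce

$$\mathcal N(t)=\int_{|\boldsymbol\xi|<R}\frac{|\nabla F|}{4\pi s^2}\,d^3\xi,\qquad \mathcal K(t)=\frac1H\int_{|\boldsymbol\xi|<R}\frac{|DF|}{4\pi s^3}\,d^3\xi .\tag{13}$$

The first measures the total variation of $F$ along a radius, however sharp the transitions are. The second measures time dependence in the frame of the body, and satisfies $\mathcal K\le[\frac13+\ln(R/r)]\sup|DF|/H$.

**Result 1.** *Under assumptions (11) and (12), every compactly supported $\theta(t)\in C^2$ satisfies*

$$\left|\int\dot a\,\theta\,(F_r-F_R)\,dt\right|\le\int a\Big[\varepsilon H\big(5|\theta|+\ell|\dot\theta|\big)\mathcal K+\big(\mu_0H|\theta|+\mu_1|\dot\theta|+2\varepsilon\ell|\ddot\theta|\big)\mathcal N\Big]dt,\tag{14}$$

*where $\mu_0=4\varepsilon+3V^2+5A\ell$ and $\mu_1=2\varepsilon+5VH\ell$.*

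**Derivation.** Let $U(\boldsymbol\xi)$ be the radial function that vanishes for $|\boldsymbol\xi|\ge R$ and inside obeys

$$\frac{dU}{d|\boldsymbol\xi|}=\frac{\min(|\boldsymbol\xi|/r,1)^3-(|\boldsymbol\xi|/R)^3}{4\pi|\boldsymbol\xi|^2}.$$

Then $\int F\nabla^2U\,d^3\xi=F_r-F_R$. Direct evaluation gives

$$|U|\le\frac{3}{8\pi s}\le\frac{3R}{8\pi s^2},\qquad |\nabla U|\le\frac1{4\pi s^2}\le\frac{R}{4\pi s^3},\qquad \|\partial_i\partial_jU\|_1\le\frac1{\pi s^3},\tag{15}$$

where $\|\cdot\|_1$ is the sum of the absolute eigenvalues.

In Eq. (3) choose $v^\mu=\theta U\,(1,\dot{\mathbf X})$, for which $\partial_\mu v^\mu=\dot\theta U$. This field has bounded second derivatives and is admissible by mollification.

First take the contribution of $\bar{\mathfrak g}$. In the $\bar{\mathfrak g}^{ij}$ part, the terms with $v^k$ cancel after spatial integration by parts, leaving $a\,\partial_t(F\nabla^2v^0)$. The $\bar{\mathfrak g}^{00}$ part similarly becomes $-a^3\partial_t(\partial_tv^k\,\partial_kF)$. Integrating in time, their sum is

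$$-\int\dot a\,\theta\,(F_r-F_R)\,dt+3\int a^2\dot a\,\partial_tv^k\,\partial_kF\,d^4x .\tag{16}$$

Here $\partial_tv^k=(\dot\theta\dot X^k+\theta\ddot X^k)U-\theta\dot X^k\,\dot{\mathbf X}\cdot\nabla U$. By Eq. (15), the last term in Eq. (16) is at most

$$\int3aH\Big[\tfrac32\ell\big(V|\dot\theta|+A|\theta|\big)+V^2|\theta|\Big]\mathcal N\,dt .\tag{17}$$

The contribution of $\mathfrak h$ to Eq. (3) is exactly the integral of

$$\begin{aligned}&\mathfrak h^{ij}\big[\theta\,\partial_i\partial_jU\,DF-\dot\theta\,\partial_iU\,\partial_jF\big]\\ &+\mathfrak h^{0j}\big[\dot\theta\,\partial_jU\,DF-\ddot\theta\,U\partial_jF+2\theta\,\partial_jU\,\ddot{\mathbf X}\cdot\nabla F\big]\\ &+\mathfrak h^{00}\big[U(2\dot\theta\ddot{\mathbf X}+\theta\dddot{\mathbf X})\cdot\nabla F-\theta\,(\ddot{\mathbf X}\cdot\nabla U)\,DF\big].\end{aligned}\tag{18}$$

The spatial integrals of these three lines are bounded, respectively, by $\varepsilon a$ times

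$$\begin{aligned}&4H|\theta|\mathcal K+|\dot\theta|\mathcal N,\\ &H\ell|\dot\theta|\mathcal K+\big(\tfrac32\ell|\ddot\theta|+2A|\theta|\big)\mathcal N,\\ &\tfrac32\ell\big(2A|\dot\theta|+J|\theta|\big)\mathcal N+AH\ell|\theta|\mathcal K .\end{aligned}$$

Expression (16) and the integral of (18) sum to zero. Adding the bounds and using Eq. (12) proves Eq. (14). $\square$

For a body at rest, the inequality says that the time average of $F_r-F_R$ is of order $\varepsilon(\mathcal K+\mathcal N)$. Neither the density nor $g_N/H$ appears. The reason is that the expansion supplies a term $-\dot a\nabla^2F$ in the time component of Eq. (4), which resists any local departure of $F$ from its surroundings.

**Other connections.** The same mechanism operates for the general homogeneous flat connection [19], with $\Gamma^0{}_{00}=K_1$, $\Gamma^0{}_{ij}=K_2\delta_{ij}$ and $\Gamma^i{}_{0j}=K_3\delta^i_j$. Use coordinates in which it is unperturbed, and take a body at rest, so that $v^\mu=\theta U\delta^\mu_0$.

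The two terms of Eq. (3) then acquire $2aK_3\theta\,\nabla U\cdot\nabla F$ and $-a(K_1+3K_3)\theta\,\nabla U\cdot\nabla F$. These replace $\dot a$ on the left of Eq. (14) by $a(H-K_1-K_3)$.

Suppose that $K_1$, $K_2/a^2$ and $K_3$ are $O(H)$, with derivatives $O(H^2)$. Every other new term carries a factor $\varepsilon$ or, by Eq. (15), a factor $H\ell$. The conclusion therefore persists with errors $O(\varepsilon+H\ell)(\mathcal K+\mathcal N)$, except when $K_1+K_3=H$.

### 4.2 Lunar laser ranging

Where $F$ is spatially uniform, Eq. (2) reduces on solar system scales to Einstein's equation with

$$G_N=G_*/F_r .\tag{19}$$

The omitted terms are of cosmological size. In particular, $0\le f-QF\le\eta_1Q_0$ in the exponential model for all $Q>0$.

We apply Result 1 to the Sun, with $ar=1$ AU and $\ell=1$ Mpc. Its motion has $V\le1.5\times10^{-3}$, $A\approx0.35H$ and $J\ell\approx0.03H$. Put $\sigma_*=|\dot{\bar F}|/H$, which equals $2.2\sigma$ at the fit of [4]. We make four assumptions.

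1. The field is weak, with $\varepsilon=10^{-5}$, and compact objects are ignored. The Newtonian potential enters $\mathfrak h^{00}$ but cancels in $\mathfrak h^{ij}$. The $\mathfrak h^{00}$ terms carry a factor $A\ell$ or $J\ell/H$, so this component may be ten times larger without affecting the estimate.
2. The megaparsec average is cosmological, $F_R=\bar F$, and $F$ is uniform across the inner solar system.
3. The variation of $F$ is moderate: $\mathcal N\le10\sigma_*$ and $\mathcal K\le200\sigma_*$.
4. The local and cosmological drifts are secular. That is, their present values represent their means over $|t-t_0|\le\tau=0.1/H_0$.

Assumption 3 admits the screened profile described in the Introduction, with a wide margin. In that profile $F$ falls monotonically from $1+\sigma$ to $1$ and evolves on the cosmological timescale. It has $\mathcal N\approx\sigma$ and $\mathcal K\lesssim26\sigma_*$.

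With these numbers, $\mu_0<5\times10^{-4}$ and $\mu_1<2.2\times10^{-5}$. Let $W=[1+\cos(\pi(t-t_0)/\tau)]/2\tau$ on the window, slightly smoothed at its ends.

Choosing $\theta=W/\dot a$ in Eq. (14) shows that the mean of $F_r-\bar F$ is at most $0.02\sigma_*$. For the screened profile at the fit of [4], the left side is $\sigma$ and the right side is about $0.004\sigma$. **That profile is therefore not a solution.**

To control the drift, choose $\theta=-\dot W/\dot a$. We have $\int|\dot W|\,dt=2/\tau$ and $\int|\ddot W|\,dt=2\pi/\tau^2$. Hence $\int aH|\theta|\,dt=20H_0$ and $\int a|\dot\theta|\,dt<700H_0$, while the terms with an explicit $\ell$ are negligible. Equation (14) becomes

$$\left|\int W\,(\dot F_r-\dot{\bar F})\,dt\right|\lesssim H_0\big(10^{-3}\mathcal K+0.026\,\mathcal N\big)\le0.46\,|\dot{\bar F}| .\tag{20}$$

At least half of the cosmological drift thus reaches the solar system: $|\dot G_N/G_N|\ge\frac12|\alpha_M|H_0$.

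LLR gives $\dot G_N/G_N=(-5.0\pm9.6)\times10^{-15}\,\mathrm{yr}^{-1}$ [7]. At two standard deviations, and for $H_0\ge65\ \mathrm{km\,s^{-1}Mpc^{-1}}$, it follows that

$$|\alpha_M|<7.3\times10^{-4}.\tag{21}$$

**The exponential model.** Take $0.27\le\Omega\le0.40$. By Eq. (9),

$$\alpha_M\ge\tfrac32\Omega\,\frac{(1+\eta_2)\sigma}{1+\sigma}.$$

The right side decreases with $\eta_2$. To see this, set $k=(1-\Omega)/2<\frac12$ and write

$$\frac{1+\sigma}{(1+\eta_2)\sigma}=\frac1k\left[\frac{k+\eta_2/2}{1+\eta_2}+\sum_{n\ge2}\frac{\eta_2^n}{(n+1)!\,(1+\eta_2)}\right].$$

Every term in the bracket increases. At $\eta_2=10$ the lower bound on $\alpha_M$ is at least $7.38\times10^{-4}$, which violates Eq. (21).

Equation (9) also gives $1+w_0<2\alpha_M/[3(1-\Omega)]$. Consequently

$$\boxed{\ \eta_2>10,\qquad 0<1+w_0<9\times10^{-4}\ }\tag{22}$$

For $z\ge0$, Eq. (7) differs from $\Lambda$CDM with the same $H_0$ and $\Omega$ by at most $\eta_1(1+\eta_2)e^{-\eta_2}$. The allowed models therefore satisfy

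$$0\le H(z)/H_{\Lambda\mathrm{CDM}}(z)-1<2\times10^{-4}.\tag{23}$$

This is far below the sensitivity of current chronometer and supernova data. Table 1 shows that the published central values exceed Eq. (21) by factors of about 90 to 230.

**Table 1.** Published central values inserted into Eqs. (8)–(10). TD denotes lensing time delays. The last column is the halo bound of Eq. (30).

| Fit | $\eta_2$ | $\Omega$ | $1+w_0$ | $\alpha_M$ | Halo bound on $\Delta$ |
|---|---|---|---|---|---|
| CC + Pantheon$^+$ [4] | 2.887 | 0.296 | 0.11 | 0.147 | 13.1 |
| CC + DESI + TD + Pantheon$^+$ [5] | 2.746 | 0.317 | 0.13 | 0.167 | 13.6 |
| CC + DESI + TD [5] | 4.021 | 0.302 | 0.054 | 0.069 | 13.1 |

**General $f(Q)$.** Equation (21) holds for any $f$ under the same assumptions. Define the matter fraction with the measured Newton constant, $\Omega_N=\rho/(3\bar FH^2)$. Equation (5) then reads $1+q=\frac32\Omega_N+\alpha_M$.

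The dark energy that reproduces this expansion in General Relativity has $1+w_N=2\alpha_M/[3(1-\Omega_N)]$. For $\Omega_N\le0.4$, every such model therefore has $|1+w_N|<9\times10^{-4}$ today.

### 4.3 Spherical halos

We now take the Newtonian limit with the standard post-Friedmann ordering [20]. Consider a family of coincident-gauge solutions with

$$g_{00}=-1-2\lambda^2\Phi,\qquad g_{0i}=\lambda^3N_i,\qquad g_{ij}=a^2(\delta_{ij}+\lambda^2h_{ij}).$$

The coefficients are functions of $(t,\mathbf x/\lambda)$ and converge in $C^3$ as $\lambda\to0$. The density has a finite limit of arbitrary contrast, and the spatial stresses tend to zero.

We assume that the limit is spherically symmetric with a regular centre. We also assume $H>0$, $\dot H<0$, $\bar F>0$ and $f_{QQ}\ne0$ on the background. Below, $r$ is the rescaled comoving radius and a prime denotes $\partial_r$.

**Metric equation.** The general spherical perturbation is $h_{ij}=-2\Psi\delta_{ij}-2E_{,ij}$. Since $F=\bar F+\lambda^2\phi$, the last two terms on the left of Eq. (2) keep their background values at leading order.

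The spatial equations give $(\Psi-\Phi)_{,ij}=0$. Absorbing a function of time into $E$, we may set $\Psi=\Phi$. The time equation is Poisson's equation:

$$g_N\equiv\frac{\Phi'}a=\frac{G_*\,\delta M(\varrho)}{\bar F\varrho^2},\qquad\varrho=ar,$$

where $\delta M$ is the enclosed excess mass.

**Connection equation.** Define $u=\nabla^2E$, $y=(E'/r)'$ and $b=\partial_iN_i/a^2$. Suppressing $\lambda$,

$$\mathfrak g^{00}=-a^3(1-4\Phi-u),\qquad \mathfrak g^{0i}=aN_i,\qquad \mathfrak g^{ij}=a\big[(1-u)\delta_{ij}+2E_{,ij}\big].$$

With $n_i=x_i/r$,

$$E_{,ijk}=y(\delta_{ij}n_k+\delta_{ik}n_j+\delta_{jk}n_i)+(ry'-y)n_in_jn_k .$$

It follows that

$$u'=4y+ry',\qquad u'^2-E_{,ijk}E_{,ijk}=6y^2+4ryy',$$

$$u'\nabla^2u-n_iE_{,ijk}u_{,jk}=\frac{2}{r^3}(r^3yu')'.$$

At order $\lambda^0$, the time component of Eq. (4) is $a\dot{\bar F}\nabla^2u-\dot a\nabla^2\phi=0$. Regularity at the centre gives

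$$\phi'=\dot{\bar F}u'/H .\tag{24}$$

At order $\lambda^1$, the spatial components are

$$-\partial_t\big[3a^3H\phi_{,i}+a^3\dot{\bar F}(4\Phi+u)_{,i}\big]-a^3\dot{\bar F}b_{,i}+a\,\partial_j\big[u_{,j}\phi_{,i}+u_{,i}\phi_{,j}-2E_{,ijk}\phi_{,k}\big]=0 .$$

Substitute Eq. (24) and divide by $a^3\dot{\bar F}$:

$$b'=-4(\partial_t+\beta)(\Phi+u)'+\frac{4}{a^2Hr^3}(r^3yu')'.\tag{25}$$

**Non-metricity scalar.** At order $\lambda^2$, Eq. (1) receives terms linear in $\Phi$, in time derivatives and in $\partial_iN_i$. It also receives terms quadratic in spatial gradients. The cross terms between $\Phi$ and $E$ cancel, leaving

$$\delta Q=-12H(\dot\Phi+H\Phi)-4H\dot u-Hb+\frac{2\Phi'^2+6y^2+4ryy'}{a^2}.\tag{26}$$

Since $\phi=f_{QQ}\delta Q$ and $\dot{\bar F}=12H\dot Hf_{QQ}$, Eq. (24) implies $\delta Q'=12\dot Hu'$.

**Reduction to a quadratic.** Let $\langle\cdot\rangle$ be the average over the ball of radius $r$, and define

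$$\mathcal Dp=p-\langle p\rangle=r^{-3}\int_0^rx^3p'(x)\,dx .$$

Then $\mathcal Du=ry$ and $\mathcal D(6y^2+4ryy')=4ryy'$. Equation (25) gives

$$\mathcal Db=-4(\partial_t+\beta)(\mathcal D\Phi+ry)+\frac{4y(4y+ry')}{a^2H}.$$

Apply $\mathcal D$ to Eq. (26) and use $\mathcal D\,\delta Q=12\dot Hry$. The terms in $\dot y$ and $yy'$ cancel. With $Y=y/a$, what remains is

$$8Y^2-\mathcal M\varrho\,Y+\langle g_N^2\rangle-g_N^2+\mathcal DS=0,\qquad S=4H\dot\Phi+(6H^2-2H\beta)\Phi .\tag{27}$$

The magnitude of $f_{QQ}$ has dropped out. A real solution requires

$$\langle g_N^2\rangle-g_N^2\le\frac{\mathcal M^2\varrho^2}{32}-\mathcal DS .\tag{28}$$

The left side is quadratic in the excess mass, and is positive where gravity falls off outward. The right side is at most linear in it.

Define the mean overdensity $\Delta$, in units of the critical density, by

$$g_N(\varrho)=\tfrac12\Delta H^2\varrho .\tag{29}$$

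**Result 2.** *Suppose that at every physical radius $s\le\varrho$ the excess mass is non-negative and non-decreasing in time. Suppose also that the circular speed $\sqrt{sg_N}$ is non-increasing on $[\varrho/3,\varrho]$. Then*

$$\Delta<0.88\left(\frac{|\mathcal M|}{H^2}+6\right).\tag{30}$$

**Derivation.** On $[\varrho/3,\varrho]$ we have $g_N(s)\ge g_N(\varrho)\varrho/s$. Hence $\langle g_N^2\rangle\ge2g_N(\varrho)^2$, and the left side of Eq. (28) is at least $\frac12\langle g_N^2\rangle$.

The Cauchy–Schwarz inequality gives

$$0\le\mathcal D\Phi=\tfrac13\langle sg_N\rangle\le\varrho\sqrt{\langle g_N^2\rangle/15}.$$

The comoving time derivative is $\dot\Phi=\partial_t\Phi|_s+Hsg_N$. The assumption on the mass gives $\partial_tg_N|_s\ge-H\alpha_Mg_N$. In addition, $\mathcal D(sg_N)=\varrho g_N-3\mathcal D\Phi\ge-3\mathcal D\Phi$. Therefore

$$-\mathcal DS\le\big(\mathcal M+6H^2+6\dot H+4H^2\alpha_M\big)\mathcal D\Phi\le\mathcal M_+\mathcal D\Phi,\qquad \mathcal M_+=|\mathcal M|+6H^2 .$$

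The last step uses $H^2\alpha_M<-\dot H$, which follows from Eq. (5).

Put $\kappa=\langle g_N^2\rangle^{1/2}/(\varrho\mathcal M_+)$. Equation (28) now gives $\frac12\kappa^2\le\frac1{32}+\kappa/\sqrt{15}$, so that

$$\kappa\le\frac1{\sqrt{15}}+\sqrt{\frac1{15}+\frac1{16}}<0.618 .$$

Finally, $\Delta\le\sqrt2\,\kappa\,\mathcal M_+/H^2$, which proves Eq. (30). $\square$

**Application.** The hypotheses cover static or accreting halos with flat or falling rotation curves. An example is an NFW halo of concentration at least 6.5, taken at its virial radius. For a galactic halo at $\Delta=200$, the expansion parameter is $g_N/H\sim5\times10^{-3}$.

For the exponential model with $0.27\le\Omega\le0.40$, Eqs. (8)–(10) give two cases.

- If $\eta_2\le10$, then $\mathcal M/H_0^2\le3(5+10/0.27)$, so $\Delta<117$.
- If $\eta_2\ge10$, then $\eta_2\sigma<0.0017$, so $\Delta<1.06\,\eta_2+10$.

A single such halo with $\Delta=200$ today therefore requires

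$$\boxed{\ \eta_2>175\ }\tag{31}$$

This bound uses neither LLR nor the four assumptions of Section 4.2.

The obstruction is not specific to the exponential form. For $f=Q+\alpha Q^n$ with $\Omega=0.3$, one finds $\mathcal M\to5.4H_0^2$ as $n\to0$. The limit $\Delta\lesssim10$ then holds however small the nonzero exponent is.

## 5. Concluding remarks

The background fits of [4, 5] do not test the connection equation, which a homogeneous universe satisfies identically. In the presence of structure, that equation is restrictive.

Result 1 shows that a weak field cannot support a slowly evolving screened region. This answers, for weak fields, the question left open in [6]. With the assumptions of Section 4.2, it gives $\eta_2>10$ and reduces the allowed value of $1+w_0$ more than a hundredfold relative to the fit of [4]. Result 2 shows that the published fits admit no spherical virialized halo of the stated kind in the Newtonian limit. In that setting the bound becomes $\eta_2>175$.

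Both results are necessary conditions on solutions whose coincident-gauge metric stays close to FLRW, which is the setting assumed in perturbative studies of the model. We have not proved that such solutions containing a solar system exist. If none do, the model lacks a weak-field description of the solar system altogether.

The results do not cover a connection that departs strongly from its background form, or a rapidly oscillating $f_Q$. Result 1 does not cover the tuned case $K_1+K_3=H$, and Result 2 does not cover non-spherical connections. A defence of $\eta_2\approx3$ would have to abandon one of our stated assumptions and construct the corresponding nonlinear solutions. Within those assumptions, the exponential model survives only where its expansion history agrees with $\Lambda$CDM to two parts in $10^4$.

## References

1. J. Beltrán Jiménez, L. Heisenberg, T. Koivisto, Phys. Rev. D 98, 044048 (2018).
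2. J. Beltrán Jiménez, L. Heisenberg, T. S. Koivisto, S. Pekar, Phys. Rev. D 101, 103507 (2020).
3. E. V. Linder, Phys. Rev. D 81, 127301 (2010).
4. S. Sultana, S. Chattopadhyay, arXiv:2511.06088.
5. D. Kumar, S. Ray, F. Zhang, N. Rani, P. K. Dhankar, J. Zheng, arXiv:2608.24676.
6. G. Tuccio, G. Montani, A. Melchiorri, arXiv:2611.41832, Section 8.3.
7. L. Biskupek, J. Müller, J.-M. Torre, Universe 7, 34 (2021), arXiv:2012.12032.
8. M. Milgrom, Phys. Rev. D 100, 084039 (2019).
9. F. D'Ambrosio, M. Garg, L. Heisenberg, Phys. Lett. B 811, 135970 (2020).
10. C. Burrage, J. Dombrowski, arXiv:2004.14260.
11. E. Babichev, C. Deffayet, G. Esposito-Farèse, Phys. Rev. Lett. 107, 251102 (2011).
12. A. Barreira et al., arXiv:1306.3219.
13. H. A. Winther, P. G. Ferreira, arXiv:1505.03539.
14. T. Moretti, N. Frusciante, G. Verza, F. Pace, arXiv:2601.05145.
15. D. A. Gomes, J. Beltrán Jiménez, A. Jiménez Cano, T. S. Koivisto, Phys. Rev. Lett. 132, 141401 (2024).
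16. J. Beltrán Jiménez, A. Jiménez Cano, T. S. Koivisto, arXiv:2606.30036.
17. D. Zhao, Eur. Phys. J. C 82, 303 (2022).
18. S. R. Green, R. M. Wald, Phys. Rev. D 83, 084020 (2011).
19. M. Hohmann, Phys. Rev. D 104, 124077 (2021).
20. I. Milillo, D. Bertacca, M. Bruni, A. Maselli, Phys. Rev. D 92, 023519 (2015).
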